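\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
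\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Sharp Rates and Absence of Selection in an Approximation of Forward Self-Similar Solutions to the 3D Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two parabolic systems, with penalty parameter $\kappa$, that Hounkpe and Seregin used to approximate forward self-similar solutions to the 3D Navier-Stokes system. For an open dense set of scale invariant data in $L^{3,\infty}$, we prove that the Navier-Stokes system has finitely many such solutions and that the penalised systems have exactly as many when $\kappa$ is large. The error has exact order $\kappa^{-3/4}$ in $L_2$ and $\kappa^{-1}$ for all derivatives. For an arbitrary smooth datum, every self-similar solution is a limit of penalised ones, provided the datum may be changed by $O(\kappa^{-1/2})$.
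\end{abstract}

\section{Introduction}

Let $u_0$ be a divergence free, $(-1)$-homogeneous vector field that is smooth away from the origin. H.~Jia and V.~\v{S}ver\'ak \cite{Jia14} showed that, however large $u_0$ is, the Cauchy problem
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $Q_+=\R^3\times]0,\infty[$ has a forward self-similar solution $u(x,t)=t^{-1/2}U(x/\sqrt t)$. Data in $L^{3,\infty}$ were treated in \cite{BrTs17}. Instability of the profile $U$ leads to non-uniqueness for \eqref{NS}, see \cite{Jia15,Gui17,ABC}, and unstable profiles have recently been constructed with computer assistance in \cite{HWY,CIJP}. To our knowledge, it is still open whether one datum can have two self-similar solutions.

With the non-uniqueness problem in mind, F.~Hounkpe and G.~Seregin \cite{HS} examined how the penalty method acts on these solutions. They considered
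\begin{equation}\label{Toy}
\partial_tu-\Delta u-\kappa\nabla\dv u+\cN(u)=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $\kappa\ge0$ and
\begin{equation}\label{N}
\cN(u)=u\cdot\nabla u+\frac u2\dv u\qquad\mbox{or}\qquad \cN(u)=\dv\Big(u\otimes u+\frac{|u|^2}2I_3\Big).
\end{equation}
All our results hold for both choices. Put
\[
U=V+W,\qquad V=e^{\Delta}u_0,\qquad L=-\Delta-\frac x2\cdot\nabla-\frac12 .
\]
Since $LV=0$ and $\dv V=0$, the profile equations for \eqref{Toy} and \eqref{NS} are
\begin{equation}\label{prof}
LW+\cN(V+W)+\nabla P=0\qquad\mbox{in }\R^3,
\end{equation}
together with
\begin{equation}\label{constraint}
P=-\kappa\dv W\quad\mbox{if }\kappa<\infty,\qquad\qquad \dv W=0\quad\mbox{if }\kappa=\infty .
\end{equation}
For the second choice in \eqref{N}, the Navier-Stokes pressure is $P+|U|^2/2$.

The main result of \cite{HS} says that, for smooth $u_0$ and along a subsequence $\kappa\to\infty$, the functions $W^\kappa$ converge in $H^2$ to a Navier-Stokes profile, while the pressures converge weakly in $H^1$. It gives no rate, and it does not say whether a whole family converges or which profiles are reached. We know of no later work on these questions. Error estimates for the penalty method are available for regular flows in bounded domains \cite{Shen}. In the whole space, the rate $\kappa^{-1/2}$ has been obtained for a hyperviscous version of \eqref{Toy} \cite{AMP}. In those settings, the limit is unique.

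\begin{definition}\label{def}
Let $\cD$ be the separable Banach space of divergence free, $(-1)$-homogeneous fields in $L^{3,\infty}(\R^3)$, with the norm $\|u_0\|_{L^{3,\infty}}=(\frac13\int_{S^2}|u_0|^3)^{1/3}$. A datum is called smooth if it is smooth on $S^2$. For $\kappa\in[0,\infty]$, let $\Sigma_\kappa(u_0)$ be the set of all $W\in H^1(\R^3)$ that satisfy \eqref{prof}, \eqref{constraint} in the sense of distributions, with $P\in L_2(\R^3)$.

We say that $W\in\Sigma_\infty(u_0)$ is non-degenerate if the problem
\begin{equation}\label{lin}
(L+z)\phi+\dv(U\otimes\phi+\phi\otimes U)+\nabla q=0,\qquad\dv\phi=0,
\end{equation}
with $z=0$, has no non-zero solution $(\phi,q)\in H^1\times L_2$. We say that $W$ is unstable if \eqref{lin} has a non-zero complex solution in this space for some $z$ with $\re z>0$. A datum $u_0$ is regular if every element of $\Sigma_\infty(u_0)$ is non-degenerate.
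\end{definition}

Our first statement extends the convergence theorem of \cite{HS} to rough data and to all derivatives, and makes the convergence of the pressure strong.

\begin{theorem}\label{T1}
Let $u_0\in\cD$ and $A=\|u_0\|_{L^{3,\infty}}$. For every $\kappa\in[0,\infty]$, the set $\Sigma_\kappa(u_0)$ is non-empty, and its elements satisfy
\begin{equation}\label{unif}
\|W\|_{H^1}^2+\|P\|_{L_2}\le c(A^2+A^4),\qquad \|W\|_{H^k}+\|P\|_{H^k}\le C(k,A)
\end{equation}
for all $k$. If $\kappa_n\in[0,\infty]$, $\kappa_n\to\infty$, $u_0^n\to u_0$ in $\cD$ and $W_n\in\Sigma_{\kappa_n}(u_0^n)$, then a subsequence of $(W_n,P_n)$ converges strongly in every $H^k$ to $(W,P)$, where $W\in\Sigma_\infty(u_0)$ and $P$ is its pressure.
\end{theorem}

\begin{remark}\label{weak}
The corresponding $u$ is smooth in $Q_+$, and $u-e^{t\Delta}u_0$ and its gradient have $L_2$-norms $t^{1/4}\|W\|_{L_2}$ and $t^{-1/4}\|\nabla W\|_{L_2}$. So $u$ is a global weak $L^{3,\infty}$-solution in the sense of \cite{Bark18,HS} and, for $\kappa=\infty$, a Leray solution in the sense of \cite{Jia14}. The profiles considered in \cite{HS} belong to $\Sigma_\kappa(u_0)$.
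\end{remark}

Next, we bound the error from both sides for an arbitrary datum.

\begin{theorem}\label{T2}
Let $0\ne u_0\in\cD$. There is $\gamma>0$ with the following property. For each $k\ge1$, there is $C=C(k,u_0)$ such that, for all large $\kappa$ and all $W^\kappa\in\Sigma_\kappa(u_0)$,
\begin{equation}\label{loj}
\dist_{H^k}(W^\kappa,\Sigma_\infty(u_0))\le C\kappa^{-\gamma},
\end{equation}
while, for every $W\in\Sigma_\infty(u_0)$,
\begin{equation}\label{lower}
\|W^\kappa-W\|_{L_2}\ge C^{-1}\kappa^{-3/4},\qquad\|\nabla^k(W^\kappa-W)\|_{L_2}\ge C^{-1}\kappa^{-1}.
\end{equation}
\end{theorem}

The following two theorems are the main results of the paper. The first shows that, generically, the lower bounds \eqref{lower} are attained and the scheme reproduces the whole solution set. Call a subset of a Banach space \emph{thin} if it is covered by countably many zero sets of real analytic functions, each defined on a ball and not identically zero. Thin sets are meagre.

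\begin{theorem}\label{T3}
(i) The non-regular data form a closed thin subset of $\cD$. In particular, regular data are open and dense in $\cD$. Moreover, smooth regular data are dense among smooth data in the topology of $C^\infty(S^2)$.

(ii) If $u_0$ is regular, then $\Sigma_\infty(u_0)$ is a finite set $\{W_1,\dots,W_m\}$. For all large $\kappa$, the set $\Sigma_\kappa(u_0)$ has exactly $m$ elements $W^\kappa_1,\dots,W^\kappa_m$, and
\begin{equation}\label{upper}
\|W_j^\kappa-W_j\|_{L_2}\le C(u_0)\kappa^{-3/4},\qquad\|\nabla(W_j^\kappa-W_j)\|_{H^k}\le C(k,u_0)\kappa^{-1}
\end{equation}
for all $j$ and $k$.
\end{theorem}

The second is a converse to Theorem \ref{T1}. It assumes neither non-degeneracy nor isolation of the profile.

\begin{theorem}\label{T4}
Let $u_0\in\cD$ be smooth and let $W$ be any element of $\Sigma_\infty(u_0)$. For all large $\kappa$, there are a smooth $u_0^\kappa\in\cD$ and $W^\kappa\in\Sigma_\kappa(u_0^\kappa)$ such that
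\[
\|u_0^\kappa-u_0\|_{C^k(S^2)}+\|W^\kappa-W\|_{H^1}\le C(k,u_0,W)\kappa^{-1/2}
\]
for all $k$.
\end{theorem}

So, for smooth $u_0$, the limits of penalised profiles with converging data are exactly the Navier-Stokes profiles: the approximation selects none of them. It also inherits their instability.

\begin{cor}\label{C5}
Suppose that $W$ in Theorem \ref{T4} is unstable. Then, for all large $\kappa$, problem \eqref{Toy} with the datum $u_0^\kappa$ has a continuum of solutions in $\R^3\times]0,1[$ that satisfy the local energy identity and for which
\[
\|u(\cdot,t)-e^{t\Delta}u_0^\kappa\|_{L_2}\le C(\kappa)t^{1/4},\qquad\|\nabla(u(\cdot,t)-e^{t\Delta}u_0^\kappa)\|_{L_2}\le C(\kappa)t^{-1/4}.
\]
\end{cor}

Unstable profiles with smooth data are provided by \cite[Theorem 2, Propositions 1 and 2]{HWY} and by \cite[Proposition 1.2]{CIJP}. Given either of these computer-assisted results, weak $L^{3,\infty}$-solutions to \eqref{Toy} are therefore not unique for large $\kappa$. Their uniqueness was left open in \cite{HS}. Nothing else in this paper depends on \cite{HWY,CIJP}.

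\begin{remark}
Two points remain open. For a fixed non-regular datum, we do not prove that a whole family $W^\kappa$ converges, and we do not determine $\gamma$. (At a fold of the solution set, one would not expect \eqref{upper} to hold.) Also, Theorem \ref{T4} is proved only for smooth data.
\end{remark}

Theorem \ref{T3}(i) is modelled on the results of Foias and Temam \cite{FT} and Saut and Temam \cite{ST} for steady flows in bounded domains. There one varies the force or the boundary values and shows that the first variation of the equation is onto. Here only the behaviour at infinity can be varied, and the non-local pressure prevents us from proving this surjectivity. We use the second variation instead. A Carleman estimate shows that a solution to the adjoint problem has a non-zero homogeneous leading term at infinity, and rapidly oscillating data detect that term. The passage from an indefinite second variation to solvability is an idea from control theory, see \cite[Chapter 20]{AS}.

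\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L_p(\R^3)$, $\langle\cdot,\cdot\rangle$ for the duality pairing, and $\jx=(1+|x|^2)^{1/2}$. Let $\PP$ be the Leray projector, and put
\[
\QQ=I-\PP,\qquad\cH=\PP H^1,\qquad[f]_k=\||\nabla|^{-1}f\|_{H^k},\qquad\nu=1+\kappa.
\]
Constants $c$ are absolute. Constants $C$ may depend on the datum and on the order of derivatives, but not on $\kappa$ unless this is indicated. Averaging over rotations shows that smooth data are dense in $\cD$ and in $\cD\cap H^k(S^2)$.

By Young's inequality, each $\nabla^kV$ is bounded by $C\|u_0\|_{L^{3,\infty}}$ in $L^{3,\infty}$ and in $L_p$, $3<p\le\infty$. In particular, it tends to zero at infinity. Let $X$ be the space of fields $U=V+W$, with $u_0\in\cD$ and $W\in H^1$, normed by $\|u_0\|_{L^{3,\infty}}+\|W\|_{H^1}$. Then $X\subset L^{3,\infty}\cap L_4$. The embedding $\dot H^1\subset L^{6,2}$, H\"older's inequality and duality give
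\begin{equation}\label{mult}
\|fg\|_2\le c\|f\|_{L^{3,\infty}}\|\nabla g\|_2,\qquad[fg]_0\le c\|f\|_{L^{3,\infty}}\|g\|_2.
\end{equation}
The two non-linearities are $\cN(U)=\cB(U,U)$ with $\theta=0$ and $\theta=1$, where
\[
\cB(a,b)=\dv\Big(a\otimes b+\frac\theta2(a\cdot b)I_3\Big)-\frac{1-\theta}2a\dv b.
\]
For $Y\in H^1$, we have $\langle\cN(Y),Y\rangle=0$. By \eqref{mult},
\begin{equation}\label{bil}
[\cB(U_1,U_2)]_0\le c\|U_1\|_X\|U_2\|_X.
\end{equation}
If $\dv U=0$ and $g\in H^1$, then $\cN(U+g)-\cN(U)=\cB(g,U)+\cB(U+g,g)$, and so
\begin{equation}\label{diff}
[\cN(U+g)-\cN(U)]_0\le c(\|U\|_X+\|g\|_{H^1})\|\nabla g\|_2.
\end{equation}

\begin{lemma}\label{Lres}
Let $L_\nu=L-(\nu-1)\Delta$, $\nu\ge1$, and $\re z\ge0$. For $f\in H^{-1}$, the equation $(L_\nu+z)g=f$ has a unique solution $g=T_\nu(z)f\in H^1$. The operator $T_\nu(z)$ commutes with $\PP$, and
\begin{equation}\label{res1}
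\begin{gathered}
\|g\|_{H^1}\le4\|f\|_{H^{-1}},\qquad\|g\|_{H^1}\le c(1+\re z)^{-1/2}\|f\|_2,\\
\nu\|\nabla g\|_2\le[f]_0,\qquad\nu^{1/2}\|g\|_2\le2[f]_0.
\end{gathered}
\end{equation}
For $T_\nu=T_\nu(0)$, real $s\ge0$ and integer $k\ge0$,
\begin{equation}\label{res2}
\|T_\nu f\|_{H^{s+1}}\le C(s)\|f\|_{H^{s-1}},\qquad\nu\|\nabla T_\nu f\|_{H^k}\le C(k)[f]_k.
\end{equation}
\end{lemma}

\begin{proof}
If $g\in H^1$ and $x\cdot\nabla g\in H^{-1}$, then testing with $\chi(x/R)\bar g$, where $\chi$ is a cut-off function, and letting $R\to\infty$ gives
\begin{equation}\label{drift}
\re\langle x\cdot\nabla g,\bar g\rangle=-\tfrac32\|g\|_2^2.
\end{equation}
Hence any solution satisfies $\nu\|\nabla g\|_2^2+(\frac14+\re z)\|g\|_2^2=\re\langle f,\bar g\rangle$. This proves uniqueness and \eqref{res1}. For $f$ in the Schwartz class, a solution in the same class is
\begin{equation}\label{duh}
g=\int_0^1s^ze^{\nu(1-s)\Delta}\big[s^{-3/2}f(\cdot/\sqrt s)\big]ds,
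\end{equation}
as one checks with the Fourier transform. Existence and commutation with $\PP$ follow by density. For $z=0$ and $k\ge1$, differentiation of the equation gives
\[
\nu\|\nabla^{k+1}g\|_2^2+\frac{1-2k}4\|\nabla^kg\|_2^2=\langle\nabla^kf,\nabla^kg\rangle .
\]
Thus $\nu\|\nabla^{k+1}g\|_2\le\|\nabla^{k-1}f\|_2+C\nu^{1/2}\|\nabla^kg\|_2$, and \eqref{res2} follows by induction and interpolation.
\end{proof}

Put $G=T_1\PP$. As in \cite{HS}, we split $W=w+g$ with $w=\PP W$ and $g=\QQ W$. Since $\nabla\dv g=\Delta g$, and since \eqref{drift} gives uniqueness for the linear problem, $W\in\Sigma_\kappa(u_0)$ if and only if
\begin{equation}\label{split}
w=-G\cN(U),\qquad g=-T_\nu\QQ\cN(U).
\end{equation}
For $\kappa=\infty$, the second equation is replaced by $g=0$, and $\nabla P=-\QQ\cN(U)$. Thus $\Sigma_\infty(u_0)$ is the zero set of $F(u_0,\cdot)$, where
\[
F:\cD\times\cH\to\cH,\qquad F(u_0,w)=w+G\dv\big((V+w)\otimes(V+w)\big)
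\]
is a continuous quadratic polynomial. Its derivative in $w$ is
\[
F_w=I+G\cK_U,\qquad\cK_U\phi=\dv(U\otimes\phi+\phi\otimes U).
\]
If $U$ is bounded and tends to zero at infinity, multiplication by $U$ is compact from $H^1$ to $L_2$. Then $F_w$ is Fredholm of index zero. Non-degeneracy means that $F_w$ is invertible.

\section{Uniform Estimates}

In this section, we prove Theorem \ref{T1}.

\paragraph{Part I [Energy estimate].} Following \cite{BrTs17}, we replace $V$ by a small background field. We obtain it by truncating the datum, as in \cite{Bark18,HS}. If $A=0$, then \eqref{drift} gives $W=0$. Let $A>0$ and
\[
M=\delta/A,\qquad h=u_0(1-M/|u_0|)_+,
\]
where $\delta>0$ is a small absolute constant. Differentiating $\lambda h(\lambda x)=u_0(1-\lambda M/|u_0|)_+$ at $\lambda=1$, we see that $|x\cdot\nabla h+h|$ equals $M$ on the set $\{|u_0|>M\}$ and vanishes elsewhere. Since $|\{|u_0|>s\}|=A^3s^{-3}$,
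\[
\|h\|_2^2+\|x\cdot\nabla h+h\|_2^2\le cA^3/M,\qquad\|u_0-h\|_p^p\le cA^3M^{p-3}\quad(p=4,6).
\]
Put $Z=e^\Delta\PP h$ and $\Phi=V-Z=e^\Delta\PP(u_0-h)$. Then $LZ=-\frac12e^\Delta\PP(x\cdot\nabla h+h)$, and
\[
\|Z\|_{H^1}+\|LZ\|_2\le c\delta^{-1/2}A^2,\qquad\|\Phi\|_4^2\le c\delta^{1/2}A,\qquad\|\Phi\|_\infty\le c\delta^{1/2}.
\]
The field $Y=W+Z$ solves $LY+\cN(\Phi+Y)+\nabla P=LZ$, and $\langle\nabla P,Y\rangle\ge0$. Testing with $Y$ and using \eqref{drift}, we get
\[
\|\nabla Y\|_2^2+\tfrac14\|Y\|_2^2\le c\big(\|\Phi\|_4^2+\|\Phi\|_\infty\|Y\|_2\big)\|\nabla Y\|_2+\|LZ\|_2\|Y\|_2.
\]
For small $\delta$, this gives $\|W\|_{H^1}^2\le c(A^2+A^4)$. By \eqref{res1} and \eqref{split},
\begin{equation}\label{pres}
\|P\|_2\le[\QQ\cN(U)]_0,
\end{equation}
with equality if $\kappa=\infty$. In view of \eqref{bil}, the first bound in \eqref{unif} follows.

For $\kappa<\infty$, the same computation applies to Galerkin approximations of $Y$ with basis functions in $C_0^\infty(\R^3)$. So they exist, by Brouwer's theorem, and are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L_{2,loc}$, which is enough to pass to the limit in the sense of distributions. Hence $\Sigma_\kappa(u_0)\ne\emptyset$.

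\paragraph{Part II [Higher derivatives].} By \eqref{res2} and \eqref{split}, $\|W\|_{H^{s+1}}\le C\|\cN(U)\|_{H^{s-1}}$. The terms of $\cN(U)$ that contain $V$ are bounded in $H^{k-1}$ by $C(1+\|W\|_{H^k})$ for $k\ge1$. The term $\cN(W)$ is controlled in $L_{3/2}\subset H^{-1/2}$ by $\|W\|_{H^1}^2$, in $L_2$ by $\|W\|^2_{H^{3/2}}$, and in $H^{k-1}$ by $\|W\|_{H^k}^2$ for $k\ge2$. Iterating, we bound $\|W\|_{H^k}$ and $[\cN(U)]_k$ by $C(k,A)$. Then \eqref{res2} gives
\begin{equation}\label{g1}
\|\nabla g\|_{H^k}\le C(k,A)\nu^{-1},
\end{equation}
and \eqref{unif} is proved. By \eqref{diff} and \eqref{split}, we also have
\begin{equation}\label{resid}
\|F(u_0,w)\|_{H^1}\le C(A)\nu^{-1}.
\end{equation}

To estimate $g$ itself, write $\cN(U)=\dv H-\frac{1-\theta}2U\dv g$, where $H$ is bounded in $L^{3/2,\infty}\cap L_2$. The fields $s^{-1}H(\cdot/\sqrt s)$ all have the same norm in $L^{3/2,\infty}$, and $\nabla e^{t\Delta}$ maps this space to $L_2$ with norm $ct^{-3/4}$. So \eqref{duh} gives $\|T_\nu\dv H\|_2\le C\nu^{-3/4}$. By \eqref{mult}, \eqref{res1} and \eqref{g1}, the other term contributes $O(\nu^{-3/2})$. Thus
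\begin{equation}\label{g2}
\|g\|_2\le C(A)\nu^{-3/4}.
\end{equation}

\paragraph{Part III [Compactness].} Let $W_n=w_n+g_n$ be as in the theorem. Since $g_n\to0$ in $H^1$, \eqref{bil} shows that
\[
f_n:=Lw_n+\PP\cN(V+w_n)\to0\quad\mbox{in }H^{-1}.
\]
Along a subsequence, $w_n\rightharpoonup W$ in $\cH$, and $W\in\Sigma_\infty(u_0)$. In particular, this set is non-empty. The difference $\bar w_n=w_n-W$ solves $L\bar w_n+\PP(\cK_U\bar w_n+\cN(\bar w_n))=f_n$. Testing with $\bar w_n$, we find
\[
\|\bar w_n\|_{H^1}\le c\big(\|U\otimes\bar w_n\|_2+\|f_n\|_{H^{-1}}\big)\to0,
\]
because multiplication by $U$ is compact. Next, \eqref{prof} and \eqref{unif} give $P_n\rightharpoonup P$ in $L_2$, while \eqref{pres} and \eqref{bil} give $\limsup\|P_n\|_2\le\|P\|_2$. So $P_n\to P$ strongly in $L_2$. Interpolation with \eqref{unif} yields convergence in every $H^k$. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

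\paragraph{Step I [Lower bounds].} Fix $0\le\eta\in C_0^\infty(]0,\infty[)$, $\eta\not\equiv0$, and put $\zeta(x)=\int_{|x|}^\infty\eta(r)dr$. Let $u_0^\tau$ be the part of $u_0$ tangent to $S^2$. A computation in polar coordinates, using $\int\eta'=0$, gives
\[
m_0:=-\int_{\R^3}\Big(u_0\otimes u_0+\frac\theta2|u_0|^2I_3\Big):\nabla^2\zeta\,dx=\int_0^\infty\frac{\eta(r)}r\,dr\int_{S^2}\big(|u_0^\tau|^2+\theta|u_0|^2\big).
\]
If $u_0^\tau=0$, then $u_0=f(x/|x|)x/|x|^2$ and $0=\dv u_0=f/|x|^2$. As $u_0\ne0$, we conclude that $m_0>0$.

Put $U_\lambda(x)=\lambda U(\lambda x)$. Then $\|U_\lambda-e^{\lambda^{-2}\Delta}u_0\|_2=\lambda^{-1/2}\|W\|_2$ and $\|\dv U_\lambda\|_2=\lambda^{1/2}\|\dv W\|_2$. Hence $U_\lambda\to u_0$ in $L_{2,loc}$, $\dv U_\lambda\to0$ in $L_2$, and
\begin{equation}\label{blow}
\langle\cN(U_\lambda),\nabla\zeta\rangle\to m_0
\end{equation}
in each of two cases: if $W\in\Sigma_\infty(u_0)$ and $\lambda\to\infty$; and, uniformly over $\Sigma_\kappa(u_0)$, if $\lambda=\sqrt\nu\to\infty$.

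The first case shows that $\QQ\cN(U)\ne0$. So the pressure of a Navier-Stokes profile is a non-zero element of $L_2$, and $\nabla^{k-1}P\ne0$. By the compactness in Theorem \ref{T1}, $\|\nabla^{k-1}P^\kappa\|_2\ge C^{-1}$ for all large $\kappa$ and all $W^\kappa\in\Sigma_\kappa(u_0)$. The second bound in \eqref{lower} follows, since $\dv(W^\kappa-W)=-P^\kappa/\kappa$.

In the second case, $\tilde g(x)=\lambda^3g(\lambda x)$ solves $L\tilde g=-\QQ\cN(U_\lambda)$. Testing with $\nabla\zeta$ and using \eqref{blow}, we get $m_0/2\le C\|\tilde g\|_2=C\nu^{3/4}\|g\|_2$ for large $\kappa$. As $g=\QQ(W^\kappa-W)$, this is the first bound in \eqref{lower}.

\paragraph{Step II [Reduction to the solenoidal part].} Let $W^\kappa\in\Sigma_\kappa(u_0)$, $W\in\Sigma_\infty(u_0)$ and $\bar w=\PP W^\kappa-W$. We claim that
\begin{equation}\label{transfer}
\|W^\kappa-W\|_2\le\|\bar w\|_2+C\nu^{-3/4},\qquad\|\nabla(W^\kappa-W)\|_{H^k}\le C(\|\bar w\|_{H^1}+\nu^{-1}).
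\end{equation}
The first bound follows from \eqref{g2}. All derivatives of $U^\kappa$ and $U$ are bounded in $L^{3,\infty}\cap L_\infty$. So \eqref{res2}, \eqref{mult} and \eqref{g1} give, for $k\ge1$,
\[
\|\bar w\|_{H^{k+1}}\le C\|\cN(U^\kappa)-\cN(U)\|_{H^{k-1}}\le C\|\nabla(W^\kappa-W)\|_{H^{k-1}}\le C(\|\bar w\|_{H^k}+\nu^{-1}).
\]
The second bound follows by induction.

\paragraph{Step III [Upper bound].} Fix $W\in\Sigma_\infty(u_0)$. Let $d$ be the dimension of the kernel of $F_w$ at this point and let $\cH_1$ be its range. Choose a bounded projection $\Pi$ onto $\cH_1$ and a bounded linear map $\pi$ from $\cH$ onto $\R^d$ with kernel $\cH_1$. Let $\xi(w)\in\R^d$ be the coordinates of the orthogonal projection of $w$ onto $\ker F_w$. By the inverse function theorem,
\[
(a,w)\mapsto(a,\eta,\xi)=(a,\Pi F(a,w),\xi(w))
\]
is an analytic change of variables near $(u_0,W)\in\cD\times\cH$. Write $\pi F=f(a,\eta,\xi)$. Then $F=0$ if and only if
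\begin{equation}\label{LS}
\eta=0,\qquad f(a,0,\xi)=0,
\end{equation}
and such a zero is degenerate if and only if $\det\partial_\xi f(a,0,\xi)=0$.

The \L{}ojasiewicz inequality \cite{Loj} states that, near a zero of a real analytic map $f_0$ on an open subset of $\R^d$, one has $\dist(\xi,f_0^{-1}(0))\le C|f_0(\xi)|^\gamma$ for some $\gamma\in]0,1]$. For $f_0=f(u_0,0,\cdot)$ and $w$ near $W$, it gives
\[
\dist_{H^1}(w,\Sigma_\infty(u_0))\le C\big(\|\eta\|_{H^1}+|f_0(\xi)|^\gamma\big)\le C\|F(u_0,w)\|_{H^1}^\gamma.
\]
By Theorem \ref{T1}, $\Sigma_\infty(u_0)$ is compact. So this inequality holds, with a single $\gamma\le3/4$, in a neighbourhood of $\Sigma_\infty(u_0)$, and that neighbourhood contains $\PP W^\kappa$ for all large $\kappa$. Now \eqref{loj} follows from \eqref{resid} and \eqref{transfer}. \qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}

Fix $W\in\Sigma_\infty(u_0)$ and keep the notation $d,\cH_1,\Pi,\pi$. For $b\in\cD$ and $\rho\in\cH$, put $\phi=e^\Delta b+\rho$. Then
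\[
F(u_0+b,W+\rho)=\Lambda(b,\rho)+\cQ(b,\rho),
\]
where
\[
\Lambda(b,\rho)=\rho+G\cK_U\phi,\qquad\cQ(b,\rho)=G\dv(\phi\otimes\phi).
\]
Let $\cS$ be the linear space of pairs $(b,\rho)$ such that $b$ is smooth and $\Lambda(b,\rho)=0$. The key statement, proved in Appendices I and II, is the following.

\begin{pro}\label{key}
Let $u_0$ be smooth, and let $\ell\ne0$ be a bounded linear functional on $\cH$ that vanishes on $\cH_1$. Then $\ell\circ\cQ$ takes values of both signs on every subspace $\cS'\subset\cS$ of finite codimension.
\end{pro}

We also need an elementary substitute for the Sard-Smale theorem.

\begin{lemma}\label{thin}
Let $\cE$ be a separable Banach space and let $h$ be a real analytic function on an open subset of $\cE\times\R^d$. Then either the projection of $\{h=0\}$ to $\cE$ is thin, or $\{h=0\}$ contains the graph of an analytic map defined on a non-empty open subset of $\cE$.
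\end{lemma}

\begin{proof}
By separability, we may assume that the domain is a product of balls. If $h\equiv0$, the second alternative holds. Let $h\not\equiv0$. The case $d=0$ is clear, and we argue by induction on $d$. Choose $\xi_0$ with $h(\cdot,\xi_0)\not\equiv0$. The set of $a$ with $h(a,\xi_0)=0$ is thin. For any other $a$, the function $h(a,\cdot)$ vanishes to finite order at each of its zeros. So each such zero lies in one of the sets
\[
\{\partial_\xi^\alpha h=0,\ \partial_{\xi_j}\partial_\xi^\alpha h\ne0\}.
\]
By the implicit function theorem and separability, these sets are covered by countably many analytic graphs over open subsets of $\cE\times\R^{d-1}$. Apply the induction hypothesis to the restriction of $h$ to each graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
A limit of degenerate profiles is degenerate. So the non-regular data form a closed set, by Theorem \ref{T1}.

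Let $\cE$ be either $\cD$ or $\cD\cap H^k(S^2)$ with $k\ge1$. Suppose that the non-regular data in $\cE$ do not form a thin set. Cover the zero set of $F$ in $\cE\times\cH$ by countably many charts \eqref{LS}, and apply Lemma \ref{thin} to $h=|f|^2+(\det\partial_\xi f)^2$ at $\eta=0$. We obtain an analytic map $a\mapsto W(a)\in\Sigma_\infty(a)$, on a non-empty open subset of $\cE$, such that every $W(a)$ is degenerate.

Take a smooth $u_0$ in this open set, and take $\ell\ne0$ vanishing on $\cH_1$ at $(u_0,W(u_0))$. Differentiating $F(a,W(a))=0$ once and twice at $u_0$ in a smooth direction $b$, we get
\[
\Lambda(b,W'b)=0,\qquad F_wW''(b,b)+2\cQ(b,W'b)=0.
\]
So $\ell\circ\cQ$ vanishes on the space of all pairs $(b,W'b)$. This space has codimension $d$ in $\cS$, which contradicts Proposition \ref{key}.

By Baire's theorem, regular data are therefore dense in $\cE$. They are also open in $\cE$, so smooth regular data are dense in $\cD\cap H^k(S^2)$ for every $k$.
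\end{proof}

For the remaining statements, we eliminate $g$ from \eqref{split}. Let $(a,w)$ range over a fixed bounded subset of $\cD\times\cH$, and put $U=e^\Delta a+w$. By \eqref{bil} and \eqref{res1}, for large $\kappa$ the map $g\mapsto-T_\nu\QQ\cN(U+g)$ is a contraction of the unit ball of $H^1$. Its fixed point $g_\kappa(a,w)$ satisfies $\|\nabla g_\kappa\|_2\le C\kappa^{-1}$. The $H^1$-norm of $g_\kappa$ and its Lipschitz constant in $(a,w)$ are at most $C\kappa^{-1/2}$. Therefore, $w+g_\kappa\in\Sigma_\kappa(a)$ if and only if
\begin{equation}\label{red}
F(a,w)=E_\kappa(a,w):=G\big(\cN(U)-\cN(U+g_\kappa)\big).
\end{equation}
By \eqref{diff} and \eqref{bil},
\begin{equation}\label{E}
\|E_\kappa\|_{H^1}\le C\kappa^{-1},\qquad{\rm Lip}\,E_\kappa\le C\kappa^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
The set $\Sigma_\infty(u_0)$ is compact and discrete, hence finite. For $w=W_j+\rho$, equation \eqref{red} reads
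\[
\rho=F_w^{-1}\big(E_\kappa(u_0,W_j+\rho)-\cQ(0,\rho)\big).
\]
For small $r$ and large $\kappa$, the right-hand side is a contraction of the ball $\|\rho\|_{H^1}\le r$, by \eqref{E}. Its fixed point satisfies $\|\rho\|_{H^1}\le C\kappa^{-1}$. This gives $m$ distinct elements of $\Sigma_\kappa(u_0)$, and \eqref{upper} follows from \eqref{transfer}. There are no others: by Theorem \ref{T1}, for large $\kappa$ every $w+g\in\Sigma_\kappa(u_0)$ has $\|g\|_{H^1}\le1$, and $w$ lies within distance $r$ of some $W_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $d=0$, the preceding contraction argument applies with $u_0^\kappa=u_0$. Let $d\ge1$ and consider the quadratic map $q=\pi\circ\cQ:\cS\to\R^d$. Call two elements of $\cS$ orthogonal if the associated symmetric bilinear map vanishes on them. Orthogonality to a finite set is a condition of finite codimension.

We claim that $q(\cS')=\R^d$ for every subspace $\cS'$ of finite codimension. By Proposition \ref{key}, $q(\cS')$ lies in no closed half-space through the origin, so it generates $\R^d$ as a convex cone. Given $y\in\R^d$, we can therefore choose, one after another, mutually orthogonal finite sets $S_1,\dots,S_d\subset\cS'$ such that $y$ lies in the convex cone generated by each $q(S_i)$. B\'ar\'any's theorem \cite{Bar} states that, if a vector lies in the convex cone generated by each of $d$ subsets of $\R^d$, then it lies in the cone generated by $d$ points, one from each subset. Hence $y=\sum t_iq(s_i)=q(\sum\sqrt{t_i}\,s_i)$ with $t_i\ge0$ and $s_i\in S_i$. The claim is proved.

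Consequently, there are mutually orthogonal $s_1^\pm,\dots,s_d^\pm\in\cS$ with $q(s_j^\pm)=\pm e_j$. The continuous map
\[
s(y)=\sum_{j=1}^d\Big(\sqrt{(y_j)_+}\,s_j^++\sqrt{(-y_j)_+}\,s_j^-\Big)
\]
satisfies $q(s(y))=y$, and $s(y)=O(|y|^{1/2})$ in $C^k(S^2)\times\cH$ for every $k$. Let $J:\cH_1\to\cH$ be a bounded right inverse of $F_w$. We seek a solution $(u_0+b,W+\rho)$ to \eqref{red} with
\[
(b,\rho)=s(y)+(0,J\eta),\qquad|y|\le K\kappa^{-1},\qquad\eta\in\cH_1,\quad\|\eta\|_{H^1}\le\kappa^{-3/4}.
\]
Since $\Lambda(b,\rho)=\eta$, equation \eqref{red} is equivalent to the system
\[
\eta=\Pi\big(E_\kappa-\cQ(b,\rho)\big),\qquad y=\pi E_\kappa-\pi\big(\cQ(b,\rho)-\cQ(s(y))\big).
\]
For fixed $K$ and large $\kappa$, the right-hand side of the first equation is $O(\kappa^{-1})$ and has Lipschitz constant $O(\kappa^{-1/2})$ in $\eta$. So this equation determines $\eta$ as a continuous function of $y$. The right-hand side of the second equation is then bounded by $C_0\kappa^{-1}+C(K)\kappa^{-5/4}$, where $C_0$ does not depend on $K$. With $K=2C_0$, Brouwer's theorem gives a solution for all large $\kappa$. Take $u_0^\kappa=u_0+b$ and $W^\kappa=W+\rho+g_\kappa$.
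\end{proof}

\section{Proof of Corollary \ref{C5}}

The mechanism is that of \cite{Jia15,ABC}. We construct the unstable trajectories by a power series.

\paragraph{Step I [The instability persists].} Put $\cN'(U)\phi=\cB(U,\phi)+\cB(\phi,U)$ and $G_\kappa(z)=T_1(z)\PP+T_\nu(z)\QQ$. For $\re z>0$, consider the following operators on the complex space $H^1$:
\[
\cT_\kappa(z)=I+G_\kappa(z)\cN'(U^\kappa),\qquad\cT_\infty(z)=I+T_1(z)\PP\cN'(U).
\]
The profiles and their gradients are bounded and tend to zero at infinity. So $\cN'(U^\kappa)$ and $\cN'(U)$ are bounded from $H^1$ to $L_2$ and compact from $H^1$ to $H^{-1}$. Thus each family is holomorphic and differs from $I$ by compact operators. By \eqref{res1}, each tends to $I$ in norm as $\re z\to\infty$. By \eqref{bil}, \eqref{res1} and Theorem \ref{T4}, $\cT_\kappa\to\cT_\infty$ in norm, uniformly in $z$.

By assumption, $\cT_\infty(z_0)$ is not invertible for some $z_0$. By the analytic Fredholm theorem, $\cT_\infty$ is invertible on a small circle around $z_0$. For large $\kappa$, the inverses $\cT_\kappa^{-1}$ are then uniformly bounded on this circle. If they existed in the whole disc along a sequence $\kappa\to\infty$, the maximum principle would bound them at $z_0$, and $\cT_\infty(z_0)$ would be invertible. Hence, for all large $\kappa$, the set $\Gamma$ of points where $\cT_\kappa$ is not invertible is non-empty.

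\paragraph{Step II [Unstable trajectories].} Fix such a $\kappa$. Choose $\lambda\in\Gamma$ with $2\re\lambda>\sup_\Gamma\re z$, and $\phi\in\ker\cT_\kappa(\lambda)$ with $\re\phi\ne0$. Put $z_{jk}=j\lambda+k\bar\lambda$. For $j+k\ge2$, the operators $\cT_\kappa(z_{jk})^{-1}G_\kappa(z_{jk}):H^{-1}\to H^1$ exist. They are uniformly bounded, because $\re z_{jk}\to\infty$. Let $\Phi_{00}=0$, $\Phi_{10}=\phi$, $\Phi_{01}=\bar\phi$ and, for $j+k\ge2$,
\[
\Phi_{jk}=-\cT_\kappa(z_{jk})^{-1}G_\kappa(z_{jk})\sum_{j'\le j,\ k'\le k}\cB(\Phi_{j'k'},\Phi_{j-j',k-k'}).
\]
The numbers $a_n=\sum_{j+k=n}\|\Phi_{jk}\|_{H^1}$ satisfy $a_n\le C(\kappa)\sum_{0<i<n}a_ia_{n-i}$ for $n\ge2$. By comparison with the Catalan numbers, they grow at most geometrically. So, for small real $\epsilon$, the series
\[
\Phi_\epsilon(\tau)=\sum_{j,k}\epsilon^{j+k}e^{z_{jk}\tau}\Phi_{jk}
\]
and its $\tau$-derivative converge in $H^1$, uniformly for $\tau\le0$. The sum is real and solves
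\[
\partial_\tau\Phi+L\Phi-\kappa\nabla\dv\Phi+\cN(U^\kappa+\Phi)-\cN(U^\kappa)=0.
\]
Since $\Phi_\epsilon=2\epsilon\re(e^{\lambda\tau}\phi)+O(e^{2\tau\re\lambda})$ as $\tau\to-\infty$, different values of $\epsilon$ give different solutions. The fields $u=t^{-1/2}(U^\kappa+\Phi_\epsilon(\log t))(x/\sqrt t)$ solve \eqref{Toy} and satisfy the stated bounds. Locally in $\R^3\times]0,1[$, we have $u\in L_\infty(H^1)$ and $\partial_tu\in L_2(H^{-1})$, which justifies the local energy identity. \qed

\section{Appendix I: The Adjoint Problem}

In both appendices, $u_0$ is smooth, $W\in\Sigma_\infty(u_0)$, and $\ell$ is as in Proposition \ref{key}. We write $f=O_*(m)$ if $f$ is smooth for $|x|\ge1$ and $|\nabla^jf|\le C_j|x|^{-m-j}$ there for all $j$. Theorem 4.1 of \cite{Jia14} states that $W=O_*(3)$ for every scale invariant Leray solution with a smooth datum. By Remark \ref{weak}, it applies here, and so $U=O_*(1)$.

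Define $\psi\in\cH$ by $\langle\psi,f\rangle=\ell(Gf)$ for $f\in H^{-1}$, and let $\varepsilon(\psi)$ be its symmetric gradient. For $\phi\in C_0^\infty$, we have $\langle\psi,L\phi\rangle=\ell(\PP\phi)=-\langle\psi,\cK_U\PP\phi\rangle$. Hence $\psi\ne0$ and
\begin{equation}\label{adj}
L^*\psi=2\PP(\varepsilon(\psi)U),\qquad L^*=-\Delta+\frac x2\cdot\nabla+1.
\end{equation}
Moreover,
\begin{equation}\label{form}
\ell(\cQ(b,\rho))=-\int_{\R^3}\varepsilon(\psi):\phi\otimes\phi\,dx,\qquad\phi=e^\Delta b+\rho.
\end{equation}

Let $\cZ^\alpha$ denote products of the operators $\partial_j$, $x\cdot\nabla$ and the Lie derivatives along rotations about the coordinate axes.

\begin{lemma}\label{conormal}
Let $\cA$ be either $L+\PP\cK_U$ or $L^*-2\PP(\varepsilon(\cdot)U)$. If $\phi\in\cH$, $\cA\phi=f$ and $\cZ^\alpha f\in H^{-1}$ for all $\alpha$, then $\cZ^\alpha\phi\in\cH$ for all $\alpha$.
\end{lemma}

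\begin{proof}
By \eqref{drift} and the decay of $U$, there is $R$ such that
\begin{equation}\label{garding}
\|\phi\|_{H^1}\le C\big(\|\cA\phi\|_{H^{-1}}+\|\phi\|_{L_2(|x|<R)}\big)
\end{equation}
whenever $\phi\in\cH$ and $\cA\phi\in H^{-1}$. Let $S_h$ be the group of translations, dilations or rotations generated by one of the operators $\cZ$. It commutes with $\PP$. Its effect on $\cA$ is to change the coefficients of $\Delta$ and $\partial_j$, and the field $U$, by $O(h)$ in $L_\infty$. So $S_h\cA S_h^{-1}-\cA$ has norm $O(h)$ from $H^1$ to $H^{-1}$.

Suppose that $f,\cZ f\in H^{-1}$. Then $\cA(S_h\phi-\phi)/h$ is bounded in $H^{-1}$, and $(S_h\phi-\phi)/h$ is bounded in $L_2(|x|<R)$. By \eqref{garding}, $\cZ\phi\in\cH$. Furthermore, $\cA\cZ\phi=\cZ f+[\cA,\cZ]\phi$. Since all $\cZ^\alpha U$ are bounded, all iterated commutators of $\cA$ with the operators $\cZ$ are bounded from $H^1$ to $H^{-1}$. The statement follows by induction on $|\alpha|$.
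\end{proof}

\begin{lemma}\label{carl}
If $f$ is a Schwartz function vanishing near the origin, $r=|x|$, and $\tau\ge5$ is an integer, then
\[
\|r^\tau\nabla f\|_2\le c\|r^\tau(L^*+\tfrac12)f\|_2,\qquad\|r^{\tau-1}\nabla f\|_2\le c\|r^\tau\Delta f\|_2.
\]
\end{lemma}

\begin{proof}
Put $r=e^s$, $\beta=\tau-\frac12$ and $h=e^{\beta s}f$. Norms and integrals below are taken over $\R\times S^2$, and a prime denotes $\partial_s$. We have $e^{(\beta+2)s}(L^*+\frac12)f=S_0h+A_0h$, where
\[
S_0h=-h''-\Delta_{S^2}h-ph,\qquad A_0h=ah'+\tfrac12a'h,
\]
\[
p=\beta^2-\beta+\tfrac{\beta-2}2e^{2s},\qquad a=2\beta-1+\tfrac12e^{2s}.
\]
Integration by parts gives
\[
2\langle S_0h,A_0h\rangle=\int2a'h'^2+(p'a-\tfrac12a''')h^2=\int e^{2s}\big(2h'^2+((\beta-2)a-2)h^2\big).
\]
As $\beta\ge4$, we have $(\beta-2)a-2\ge p\ge\frac34\beta^2+e^{2s}$. Hence
\[
\|S_0h\|^2+\int e^{2s}(2h'^2+ph^2)\le\|S_0h+A_0h\|^2.
\]
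The angular derivatives are controlled through the identity
\[
\int e^{2s}(h'^2+|\nabla_{S^2}h|^2)=\langle S_0h,e^{2s}h\rangle+\int e^{2s}(p+2)h^2.
\]
Altogether, $\int e^{2s}(h'^2+|\nabla_{S^2}h|^2+\beta^2h^2)\le c\|S_0h+A_0h\|^2$. This implies the first inequality.

The second one is classical. On spherical harmonics of degree $l$, and after the Fourier transform in $s$, the operator $h\mapsto e^{(\beta+2)s}\Delta f$ is multiplication by $(i\sigma-\beta-l)(i\sigma-\beta+l+1)$. Since $\beta$ is a half-integer, the modulus of this symbol is at least $(|\sigma|+\beta+l)/4$.
\end{proof}

\begin{lemma}\label{lead}
There are an integer $n\ge2$ and a non-zero field $\psi_n$, homogeneous of degree $-n$, smooth and divergence free away from the origin, such that $\psi=\psi_n+O_*(n+\frac12)$.
\end{lemma}

\begin{proof}
By Lemma \ref{conormal} and the Sobolev inequality on dyadic annuli, $\psi$ is smooth and $\psi=O_*(3/2)$. Suppose that $\psi=O_*(m)$ for a half-integer $m\ge3/2$. Then $\Delta\psi$ and $f=\varepsilon(\psi)U$ are $O_*(m+2)$. The multipole expansion of the Newtonian potential gives
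\[
\Delta^{-1}f=\sum_{|\alpha|<m-1}c_\alpha\partial^\alpha|x|^{-1}+O_*(m).
\]
Since $\PP f=f-\nabla\dv\Delta^{-1}f$, equation \eqref{adj} yields
\[
r^{-1}\partial_r(r^2\psi)=x\cdot\nabla\psi+2\psi=\sum_{3\le j<m+2}h_j+O_*(m+2),
\]
where $h_j$ is smooth and homogeneous of integer degree $-j$. Integrating along rays, we obtain
\[
\psi=\sum_{2\le j<m+2}\psi_j+O_*(m+2),
\]
with $\psi_j$ smooth and homogeneous of degree $-j$. If some $\psi_j$ is non-zero, the first such term is the required $\psi_n$. Otherwise, we repeat the argument with $m+2$ in place of $m$. It remains to exclude the case in which $\psi$ belongs to the Schwartz class.

Put $\omega=\curl\psi$. The curl of $2\varepsilon(\psi)U$ equals $U\cdot\nabla\omega$ plus terms bilinear in $\nabla U$ and $\nabla\psi$. So
\begin{equation}\label{vort}
|(L^*+\tfrac12)\omega|\le C\jx^{-1}|\nabla\omega|+C\jx^{-2}|\nabla\psi|,\qquad|\Delta\psi|\le c|\nabla\omega|.
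\end{equation}
Let $\chi$ be a smooth function with $\chi=0$ for $r<R$ and $\chi=1$ for $r>2R$. Put $I_1=\|r^\tau\chi\nabla\omega\|_2$ and $I_2=\|r^{\tau-1}\chi\nabla\psi\|_2$. Lemma \ref{carl}, applied to $\chi\omega$ and $\chi\psi$, gives
\[
I_1\le CR^{-1}(I_1+I_2)+C(R)(2R)^\tau,\qquad I_2\le cI_1+C(R)(2R)^\tau,
\]
with constants independent of $\tau$. Fix $R$ so large that $I_2\le C(R)(2R)^\tau$, and let $\tau\to\infty$. Then $\nabla\psi=0$, and hence $\psi=0$, for $r>2R$.

By \eqref{vort}, $\Psi=(\psi,\omega)$ satisfies $|\Delta\Psi|\le C(|\Psi|+|\nabla\Psi|)$ on each ball. A solution to such an inequality that vanishes on a non-empty open set vanishes identically \cite{Aro}. So $\psi\equiv0$, a contradiction.
\end{proof}

\section{Appendix II: Proof of Proposition \ref{key}}

Since $\ell$ may be replaced by $-\ell$, it suffices to find a negative value of \eqref{form} on $\cS'$. Taking real and imaginary parts, we see that it is enough to find $(b,\rho)$ in the complexification of $\cS'$ for which $\phi=e^\Delta b+\rho$ satisfies
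\begin{equation}\label{goal}
\int_{\R^3}\varepsilon(\psi):\phi\otimes\bar\phi\,dx>0.
\end{equation}

\paragraph{Step I [Oscillating data].} The matrix $\varepsilon(\psi_n)$ is trace free. It does not vanish identically, since a non-zero rigid motion is not homogeneous of negative degree. So there are unit vectors $x_0$ and $e$ with $\varepsilon(\psi_n)(x_0)e\cdot e>0$. Choose coordinates in which $x_0=e_1$ and $e\perp e_2$. Let $\varphi$ be the azimuthal angle about the $x_3$-axis, and put
\[
e'=e\times e_2,\qquad a=\nabla\varphi\times e'.
\]
Then $a$ is $(-1)$-homogeneous and $a(x_0)=e$. Hence $\varepsilon(\psi_n)a\cdot a>0$ in an open cone around $x_0$ whose closure meets the axis only at the origin.

Let $M=n+1$. Fix a complex space $E$ of smooth $0$-homogeneous functions supported in this cone, of finite dimension
\[
\dim E>d(M+1)+{\rm codim}\,\cS'.
\]
For $\chi\in E$ and an integer $N\ge1$, define the smooth datum
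\[
b=\frac1{iN}\curl\big(e^{iN\varphi}\chi e'\big)=e^{iN\varphi}\Big(\chi a+\frac1{iN}\nabla\chi\times e'\Big),\qquad v=e^\Delta b.
\]
Let $\cR=\partial_\varphi-e_3\times$ be the Lie derivative along rotations about the $x_3$-axis, and put $\cY=\cR-iN$. These operators commute with $L$, $\PP$ and $e^\Delta$.

The map $(\chi,\rho)\mapsto\Lambda(b,\rho)$ is Fredholm of index $\dim E$, so its kernel has dimension at least $\dim E$. On this kernel, $(L+\PP\cK_U)\rho=-\PP\cK_Uv$. As $U\otimes v=O_*(2)$, Lemma \ref{conormal} shows that all $\cY^j\rho$ belong to $\cH$. By counting dimensions, we find a non-zero $(\chi,\rho)$ in the kernel such that $(b,\rho)$ lies in the complexification of $\cS'$ and
\begin{equation}\label{orth}
\cY^j\rho\perp\ker F_w,\qquad j=0,\dots,M.
\end{equation}
Here $\chi\ne0$, since otherwise $\rho\in\ker F_w$, and then $\rho=0$ by \eqref{orth}. We normalise $\chi=\chi_N$ to have norm one in $E$. Constants below do not depend on $N$.

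\paragraph{Step II [Estimates].} We have $|\cY^jb|\le C/|x|$, and therefore
\[
|\nabla^k\cY^jv|+|\nabla^k\cR^jU|\le C(j,k)\jx^{-1}.
\]
By the Leibniz rule,
\[
F_w\cY^j\rho=-\sum_{i=0}^j\binom jiG\cK_{\cR^iU}\cY^{j-i}v-\sum_{i=1}^j\binom jiG\cK_{\cR^iU}\cY^{j-i}\rho.
\]
The first sum is bounded in every $H^k$, because $\jx^{-2}\in L_2$. The operator $F_w$ is bounded from below on the orthogonal complement of its kernel. So \eqref{orth} and induction on $j$ give $\|\cY^j\rho\|_{H^1}\le C$ for $j\le M$. Repeated use of \eqref{res2} in the same equations improves this to $\|\cY^j\rho\|_{H^M}\le C$.

Expanding $(iN)^M=(\cR-\cY)^M$, we get, for any smooth field $f$,
\[
N^M|f|\le C\jx^M\sum_{j,k\le M}|\nabla^k\cY^jf|.
\]
With $f=v$ and $f=\rho$, this yields
\begin{equation}\label{small}
|v|\le C\jx^{-1}\min\{1,(\jx/N)^M\},\qquad\|\jx^{-M}\rho\|_2\le CN^{-M}.
\end{equation}
By Lemma \ref{lead}, $|\nabla\psi|\le C\jx^{-M}$. Hence
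\[
\int|\nabla\psi||v|^2dx\le CN^{-n},\qquad\int|\nabla\psi||\rho|^2dx\le C\|\rho\|_2\|\jx^{-M}\rho\|_2\le CN^{-n-1}.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{main}
\int\varepsilon(\psi):\phi\otimes\bar\phi\,dx=\int\varepsilon(\psi):v\otimes\bar v\,dx+O(N^{-n-1/2}).
\end{equation}

\paragraph{Step III [The limit].} Along a subsequence, $\chi_N\to\chi_\infty\ne0$ in $E$. For $y$ off the axis, homogeneity of $b$ gives
\[
Nv(Ny)=(4\pi)^{-3/2}\int_{\R^3}e^{-|z|^2/4}\,b(y-z/N)\,dz.
\]
Since $N(\varphi(y-z/N)-\varphi(y))\to-z\cdot\nabla\varphi(y)$, it follows that
\[
e^{-iN\varphi(y)}Nv(Ny)\to e^{-|\nabla\varphi(y)|^2}\chi_\infty(y)a(y).
\]
Also, $N^{n+1}\varepsilon(\psi)(Ny)\to\varepsilon(\psi_n)(y)$, by Lemma \ref{lead}. Multiply the right-hand integral in \eqref{main} by $N^n$ and substitute $x=Ny$. By \eqref{small}, the resulting integrand is bounded by $C\min\{1,|y|^{-n-3}\}$. Dominated convergence gives
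\[
N^n\int\varepsilon(\psi):\phi\otimes\bar\phi\,dx\to\int|\chi_\infty|^2\big(\varepsilon(\psi_n)a\cdot a\big)e^{-2|\nabla\varphi|^2}dy>0.
\]
So \eqref{goal} holds for large $N$ in the subsequence. \qed

\end{document}
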